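\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Halfspace theorems for elliptic Weingarten surfaces]{Elliptic Weingarten surfaces: an integral test for the halfspace theorem, and the strong halfspace theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{53A10, 53C42, 35J60}
\keywords{Weingarten surfaces, halfspace theorem, special catenoids, maximum principle}

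\begin{document}

\begin{abstract}
For an arbitrary $C^1$ elliptic Weingarten equation $\kappa_2=g(\kappa_1)$ in $\R^3$, we give an integral condition on $g$ that is necessary and sufficient for the halfspace theorem, both for properly embedded surfaces and for complete surfaces with $\kappa_2$ bounded below. For properly immersed surfaces, the halfspace theorem holds if and only if $g(0)=0$ and $g'(0)=-1$, provided that $g'$ is Dini continuous at the origin. This removes the finite order hypothesis of Fern\'andez and Mira, and the statement is false for $g\in C^1$. We also prove a strong halfspace theorem: two properly immersed solutions whose distance exceeds $\sup|1/t+1/g(t)|$ are parallel planes. This bound is sharp.
\end{abstract}

\maketitle

\section{Introduction}

An oriented surface in $\R^3$ with principal curvatures $\kappa_1\geq\kappa_2$ is an \emph{elliptic Weingarten surface} when
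\begin{equation}\label{eq:g}
\kappa_2=g(\kappa_1)
\end{equation}
for a function $g\in C^1([\alpha,\infty))$ with $g'<0$ and $g(\alpha)=\alpha$. As in \cite{FM}, the solutions of \eqref{eq:g} form the class $\cW_g$. The choice $g(t)=-t$ gives minimal surfaces.

Three classical theorems restrict the position of a minimal surface in space. Hoffman and Meeks \cite{HM} proved that a properly immersed one inside a halfspace is a plane, and that two disjoint properly immersed ones are parallel planes. Xavier \cite{Xa} obtained the first conclusion for complete surfaces of bounded curvature. We study the three statements in $\cW_g$. The class has the \emph{halfspace property} if the first of them holds in it. Since $\cW_g$ contains spheres when $\alpha\neq0$, only the case $\alpha=0$ is of interest.

The question goes back to Sa Earp and Toubiana \cite{ST}. They constructed the \emph{special catenoids} of $\cW_g$, found that these may lie in a slab, and proved the halfspace property for certain classes in which the mean curvature has a sign. The closest result to ours is due to Fern\'andez and Mira \cite[Corollary 6.7]{FM}. They assume that $g$ has \emph{finite order}, that is, $g\in C^n$ near $0$ and $g^{(n)}(0)\neq0$ for some $n\geq2$. They then show that the halfspace property is equivalent to $g'(0)=-1$. In related work, Bergner \cite{Be} extended the Hoffman--Meeks argument to negatively curved surfaces whose principal curvatures satisfy a uniform relation. Barbieri, G\'alvez, Lian and Zhang \cite{BGLZ} described embedded ends of finite total curvature for uniformly elliptic equations with $g\in C^{1,1}_{\rm loc}$, and proved a maximum principle at infinity for such ends.

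We assume neither uniform ellipticity nor a sign for the mean curvature. For $\alpha=0$, put
\begin{equation}\label{eq:Lambda}
\Lambda(t):=\int_t^1\frac{s+g(s)}{s-g(s)}\,\frac{ds}{s},\qquad
\Lambda^*(t):=\int_t^1\frac{|s+g(s)|}{s-g(s)}\,\frac{ds}{s}.
\end{equation}
The condition that governs the halfspace theorem turns out to be
\begin{equation}\label{eq:test}
\int_0^1e^{\Lambda(t)}\,\frac{dt}{t}=\infty\qquad\text{and}\qquad\int_0^1e^{-\Lambda(t)}\,\frac{dt}{t}=\infty .
\end{equation}
The results are arranged as follows.

Section \ref{sec:prelim} records what \eqref{eq:g} says for each of the two unit normals. In Section \ref{sec:rot} we build rotational barriers, and show that the two integrals in \eqref{eq:test} decide whether the two families of special catenoids have bounded height (Theorem \ref{th:height}).

In Section \ref{sec:half} we prove that, for every $g\in C^1$, condition \eqref{eq:test} is equivalent to the halfspace theorem for properly embedded surfaces, and also to Xavier's theorem in $\cW_g$ (Theorem \ref{th:main}). It is equivalent to the halfspace property itself if $g$ is bounded below, or if the positive or the negative part of $(t+g(t))/t^2$ is integrable at $0$. In particular, the theorem of Fern\'andez and Mira holds as soon as $g'$ is Dini continuous at $0$ (Corollary \ref{co:dini}). For $C^1$ equations it fails, and we find the exact threshold: if $g(t)=-t-ct/\log(1/t)$ near $0$, the halfspace property holds if and only if $|c|\leq2$ (Example \ref{ex:log}). One situation involving self-intersecting surfaces is left undecided; see Remark \ref{re:open}.

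Section \ref{sec:strong} deals with pairs of surfaces. Among Dini equations, the strong halfspace theorem in its literal form holds only for minimal surfaces (Theorem \ref{th:onlymin}). However, it holds beyond an explicit distance whenever $g(t)=-t+O(t^2)$: two properly immersed surfaces of $\cW_g$ at distance greater than $\sup_{t>0}|1/t+1/g(t)|$ are parallel planes (Theorem \ref{th:strong}). This distance is optimal whenever the supremum equals the limit at $t=0$, and $O(t^2)$ cannot be relaxed to $O(t^{1+\beta})$ with $\beta<1$ (Corollary \ref{co:sharp}).

\section{The elliptic Weingarten equation}\label{sec:prelim}

Surfaces are connected, oriented, of class $C^2$ and without boundary. We write $N$ for the unit normal, $H$ and $K$ for the mean and Gauss curvatures, and $r=\sqrt{x^2+y^2}$. A convex graph has nonnegative principal curvatures for its upward normal.

From now on $\alpha=0$. Let $b:=g(\infty)\in[-\infty,0)$ and $\phi:=-g$. Then $\phi$ is an increasing $C^1$ diffeomorphism from $[0,\infty)$ onto $[0,-b)$, and $\kappa_1\geq0\geq\kappa_2$ on every surface of $\cW_g$. Locally, $\kappa_1$ and $-\kappa_2$ are comparable. So a local graph $z=u(x,y)$ solves a uniformly elliptic linear equation $a^{ij}u_{ij}=0$. By Hopf's maximum principle, a surface of $\cW_g$ on which $z$ attains its infimum lies in a horizontal plane.

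\begin{definition}
A function $\psi:[0,t_0]\to[0,\infty)$ is \emph{admissible} if it is increasing and Lipschitz, $\psi(0)=0$, and $\inf_{t>0}\psi(t)/t>0$. A surface is \emph{controlled by $\psi$} at a point, for a unit normal $n$, if its principal curvatures $k_1\geq k_2$ with respect to $n$ satisfy there
\begin{equation}\label{eq:control}
k_2\geq-t\ \Longrightarrow\ k_1\leq\psi(t),\qquad\text{for all }t\in(0,t_0].
\end{equation}
\end{definition}

Let $\Sigma\in\cW_g$ and $t_0<-b$. For $n=N$ we have $k_2=-\phi(k_1)$, and for $n=-N$ we have $k_1=\phi(-k_2)$. Hence $\Sigma$ is controlled by $\phi^{-1}$ for $n=N$, and by $\phi$ for $n=-N$. For both normals it is controlled by
$$\psi_*:=\max\{\phi,\phi^{-1}\}.$$

\section{Rotational surfaces: barriers and height}\label{sec:rot}

\subsection{The barriers}
We use the integrated form of the rotational equation, as in \cite[Section 3]{FM}. Let $\psi$ be admissible and $0<c\leq1/t_0$. The relation
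\begin{equation}\label{eq:orbit}
r=c\,\exp\int_\lambda^{t_0}\frac{ds}{s+\psi(s)}
\end{equation}
defines a decreasing bijection $\lambda=\lambda(r)$ from $[c,\infty)$ onto $(0,t_0]$, with $(r\lambda)'=-\psi(\lambda)$. Moreover,
$$r\lambda=ct_0\exp\Big(-\int_\lambda^{t_0}\frac{\psi(s)}{s+\psi(s)}\frac{ds}{s}\Big)$$
decreases from $ct_0$ to $0$. Define $\theta(r)\in(0,\pi/2]$ and $w_c$ by
$$\sin\theta=r\lambda,\qquad w_c(r):=\int_c^r\tan\theta\,dr,$$
and set $w_c=0$ on $[0,c]$. For $r>c$ the graph $z=-w_c(r)$ is of class $C^2$. For the upward normal, its principal curvatures are $\psi(\lambda)$ along meridians and $-\lambda$ along parallels. As $\sin\theta\leq ct_0$, we have $w_c\to0$ on bounded intervals when $c\to0$.

\begin{lemma}\label{le:height}
The function $w_c$ is unbounded if and only if
\begin{equation}\label{eq:infh}
\int_0^{t_0}e^{\Lambda_\psi(t)}\frac{dt}{t}=\infty,\qquad\text{where }\ \Lambda_\psi(t):=\int_t^{t_0}\frac{s-\psi(s)}{s+\psi(s)}\frac{ds}{s}.
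\end{equation}
This condition depends only on $\psi$ near $0$, and is not affected by adding $Ct^2$ to $\psi$, for $C\geq0$.
\end{lemma}

\begin{proof}
Since $\theta\to0$, the function $w_c$ is unbounded exactly when $\int^\infty r\lambda\,dr=\infty$. By \eqref{eq:orbit}, $\lambda r^2=c^2t_0e^{\Lambda_\psi(\lambda)}$ and $dr/r=-d\lambda/(\lambda+\psi(\lambda))$. As $\lambda+\psi(\lambda)$ is comparable to $\lambda$, we obtain \eqref{eq:infh}. Adding $Ct^2$ to $\psi$ changes the integrand of $\Lambda_\psi$ by at most $2C$.
\end{proof}

When \eqref{eq:infh} holds, we say that $\psi$ has \emph{infinite height}.

\begin{lemma}\label{le:three}
As $t\to0$,
$$\Lambda_\phi=\Lambda+O(1),\qquad\Lambda_{\phi^{-1}}=-\Lambda+O(1),\qquad\Lambda_{\psi_*}=-\Lambda^*+O(1).$$
\end{lemma}

\begin{proof}
The first formula is immediate. Let $v(t):=\log(\phi(t)/t)$. This function is bounded near $0$, and $(t+g)/(t-g)=-\tanh(v/2)$. The substitution $s=\phi(t)=te^{v}$ gives
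$$\frac{s-\phi^{-1}(s)}{s+\phi^{-1}(s)}\frac{ds}{s}=\tanh(v/2)\,\frac{dt}{t}+d\big(2\log\cosh(v/2)\big).$$
Next, let $v_-:=\min\{v,0\}$ and $s=\min\{t,\phi(t)\}=te^{v_-}$. Then $\psi_*(s)=\max\{t,\phi(t)\}$, and almost everywhere
$$\frac{s-\psi_*(s)}{s+\psi_*(s)}\frac{ds}{s}=-\tanh(|v|/2)\,\frac{dt}{t}+d\big(2\log\cosh(v_-/2)\big).$$
In both cases the exact differential has bounded integral. Also $\log(s/t)$ is bounded, so replacing $s$ by $t$ in the limits of integration costs $O(1)$.
\end{proof}

\subsection{Special catenoids}
Take $c=\tau$ and $t_0=1/\tau$. The graphs $z=\pm w_\tau(r)$ join along the circle $r=\tau$ into a properly embedded surface of bounded curvature, the \emph{catenoid of $\psi$ with necksize $\tau$}. Its meridian is the convex curve $r=x(z)$ given by
\begin{equation}\label{eq:ode}
x''=(1+x'^2)^{3/2}\,\psi\Big(\frac{1}{x\sqrt{1+x'^2}}\Big),\qquad x(0)=\tau,\quad x'(0)=0.
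\end{equation}
For $\psi=\phi$ it belongs to $\cW_g$ when oriented towards the axis. For $\psi=\phi^{-1}$ and $1/\tau<-b$ it belongs to $\cW_g$ with the opposite orientation. These are the special catenoids of \cite{ST}, denoted by $C^+_\tau$ and $C^-_\tau$, respectively, in \cite{FM}. Lemmas \ref{le:height} and \ref{le:three} give the following.

\begin{theorem}\label{th:height}
The catenoid $C^\pm_\tau$ has unbounded height if and only if $\int_0^1e^{\pm\Lambda(t)}\,dt/t=\infty$.
\end{theorem}

\section{The halfspace theorem}\label{sec:half}

\begin{theorem}\label{th:main}
For any elliptic Weingarten class $\cW_g$ with $g(0)=0$, the following are equivalent.
\begin{enumerate}
\item Condition \eqref{eq:test} holds.
\item Every properly embedded surface of $\cW_g$ contained in a halfspace is a plane.
\item Every complete immersed surface of $\cW_g$ that has $\kappa_2$ bounded below and is contained in a halfspace is a plane.
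\end{enumerate}
Assume in addition that $b>-\infty$, or that the positive or the negative part of $(t+g(t))/t^2$ is integrable on $(0,1)$. Then these statements are also equivalent to the halfspace property.
\end{theorem}

If $b>-\infty$, the curvature bound in (3) is automatic. In such classes, \eqref{eq:test} excludes all complete nonplanar surfaces from a halfspace, whether proper or not. We prove the theorem after the next two propositions.

\subsection{Proper surfaces}
The first proposition follows the barrier argument of \cite{HM}, with strict barriers in place of catenoids of the class.

\begin{proposition}\label{pr:proper}
Let $\Sigma\in\cW_g$ be properly immersed and contained in a halfspace. Then $\Sigma$ is a plane in each of the following cases:
\begin{enumerate}
\item[(a)] $\int_0^1e^{-\Lambda^*(t)}\,dt/t=\infty$;
\item[(b)] $\Sigma$ is embedded and \eqref{eq:test} holds.
\end{enumerate}
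\end{proposition}

\begin{proof}
Suppose not. After a rigid motion, $\inf_\Sigma z=0$, and $z>0$ on $\Sigma$ by the maximum principle.

In case (a), let $\psi:=\psi_*$. In case (b), $\R^3\setminus\Sigma$ has two components. Let $\Omega$ be the one that contains $\{z<0\}$, and let $n_0$ be the unit normal pointing away from $\Omega$. Either $n_0\equiv N$ or $n_0\equiv-N$, and we take $\psi:=\phi^{-1}$ or $\psi:=\phi$ accordingly. In all cases $\psi(t)+t^2$ has infinite height, by Lemmas \ref{le:height} and \ref{le:three}. Let $w_c$ be the barriers associated with $\psi(t)+t^2$.

By properness, there is $\delta>0$ such that $z\geq\delta$ on $\Sigma\cap\{r\leq1\}$. Choose $p_0\in\Sigma$ with $z(p_0)<\delta/2$, and then $c<\min\{1,1/t_0\}$ with $w_c(r(p_0))<\delta/2$. The function $F:=z+w_c(r)$ is positive and proper on $\Sigma$, because $w_c$ is unbounded. So it attains a minimum $m<\delta$ at a point $p$, and $r(p)>1$.

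Thus $\Sigma$ lies above the graph $z=m-w_c(r)$ and touches it at $p$. With $\lambda=\lambda(r(p))$, the principal curvatures of $\Sigma$ at $p$ for the upward normal $n$ satisfy
$$k_2\geq-\lambda,\qquad k_1\geq\psi(\lambda)+\lambda^2.$$
In case (a) this contradicts \eqref{eq:control}. In case (b), the connected set $\{z<m-w_c(r)\}$ misses $\Sigma$ and meets $\{z<0\}$, so it lies in $\Omega$. Hence $n=n_0(p)$, and \eqref{eq:control} is contradicted again.
\end{proof}

\subsection{Complete surfaces}
Without properness, we center the barriers at boundary points of a sublevel set of $z$. The use of distance to the boundary is in the spirit of the parabolicity arguments of Meeks and Rosenberg \cite{MR}.

\begin{proposition}\label{pr:complete}
Assume \eqref{eq:test}. If $\Sigma\in\cW_g$ is complete, lies in a halfspace and has $\kappa_2$ bounded below, then $\Sigma$ is a plane.
\end{proposition}

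\begin{proof}
\emph{Step 1: reduction to bounded curvature.} Let $X$ be the immersion, and choose $\ep>0$ with $\ep|\kappa_2|\leq1/2$ on $\Sigma$. The map $X-\ep N$ stretches the principal directions by the factors $1+\ep\kappa_i\geq1/2$. So it defines a complete immersed surface $S$ in a halfspace. This surface is of class $C^2$, because its unit normal $N$ is $C^1$. Its principal curvatures are $\kappa_i/(1+\ep\kappa_i)$, and they are bounded by $1/\ep$ in absolute value.

The increasing map $\kappa\mapsto\kappa/(1+\ep\kappa)$ and its inverse differ from the identity by $O(\kappa^2)$. Hence, for some $C>0$ and a small $t_0$, the surface $S$ is controlled by $\phi^{-1}(t)+Ct^2$ for the normal $N$, and by $\phi(t)+Ct^2$ for $-N$. Both functions have infinite height.

Normalize $\inf_Sz=0$. It suffices to show that $z$ is constant on $S$, since then $N$ is constant. Suppose that it is not.

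\emph{Step 2: a sublevel set of small slope.} Along unit speed geodesics of $S$ we have $z\geq0$ and $|z''|\leq1/\ep$. By completeness, $|\nabla z|^2\leq2z/\ep$. Fix $0<\delta<\min\{\ep/4,\sup_Sz\}$ and a component $\Omega$ of $\{z<\delta\}$ in $S$. Then $\partial\Omega\neq\emptyset$, and the tangent planes have slope at most $1$ on $\overline\Omega$. So the upward normal is everywhere $N$, or everywhere $-N$, on $\Omega$. For this normal, $\Omega$ is controlled by a single function $\psi$ of infinite height.

Let $\pi$ be the vertical projection. For $p\in\Omega$, let $d(p)$ be the infimum of the lengths of the projections of paths in $\overline\Omega$ from $p$ to $\partial\Omega$. The slope bound gives $z\geq\delta-d$. By completeness and the slope bound, every segment from $\pi(p)$ of length less than $d(p)$ lifts to $\Omega$. So a neighborhood of $p$ in $\Omega$ is a graph over the open disk $D_p$ of center $\pi(p)$ and radius $d(p)$.

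This graph extends to the closed disk, and it reaches $\partial\Omega$ over some point $q_p\in\partial D_p$. Indeed, otherwise it would extend inside $\Omega$ over a larger disk, against the definition of $d(p)$. By lifting segments to $q_p$, we see that
\begin{equation}\label{eq:dq}
d\leq|\zeta-q_p|\quad\text{at the point of this graph over }\zeta\in D_p.
\end{equation}

\emph{Step 3: comparison.} Fix $p_0\in\Omega$, and put $4a:=\delta-z(p_0)$. Let $w=w_c$ be a barrier for $\psi(t)+t^2$, with $c<a$ so small that $w(d(p_0))<a$. Then $F:=z+w(d)$ has infimum $m<\delta-3a$ on $\Omega$.

Take $p_j\in\Omega$ with $F(p_j)<\delta-3a$ and $F(p_j)\to m$. The numbers $d_j:=d(p_j)$ exceed $3a$, because $F\geq\delta-d$. They are bounded, because $w$ is unbounded. We may assume that $d_j\to d_\infty$. Put $\lambda:=\lambda(d_\infty)\in(0,t_0)$.

For each $j$, choose horizontal coordinates in which $q_{p_j}=0$ and $\pi(p_j)=\zeta_j:=(d_j,0)$. Let $u_j$ be the graphing function on $D_{p_j}$. By \eqref{eq:dq}, $u_j(\zeta)+w(|\zeta|)\geq m$, and the value at $\zeta_j$ is $F(p_j)$. Given a small $\eta>0$, minimize
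$$u_j(\zeta)+w(|\zeta|)+\eta|\zeta-\zeta_j|^2\qquad\text{over }|\zeta-\zeta_j|\leq a.$$
A minimum point $\zeta_j'$ satisfies $\eta|\zeta'_j-\zeta_j|^2\leq F(p_j)-m\to0$, so it is interior for large $j$. Over $\zeta'_j$, a vertical translate of the graph of $-w(|\zeta|)-\eta|\zeta-\zeta_j|^2$ touches $S$ from below. For large $j$, the principal curvatures of $S$ at that point therefore satisfy
$$k_2\geq-\lambda-3\eta,\qquad k_1\geq\psi(\lambda)+\lambda^2-3\eta.$$
By \eqref{eq:control}, $\psi(\lambda)+\lambda^2-3\eta\leq\psi(\lambda+3\eta)$. Letting $\eta\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Propositions \ref{pr:proper} and \ref{pr:complete} show that (1) implies (2) and (3). If (1) fails, then by Theorem \ref{th:height} some special catenoid lies in a slab. It is a counterexample to (2), to (3) and to the halfspace property.

It remains to deduce the halfspace property from (1) under the additional assumption. If $b>-\infty$, it follows from (3), since properly immersed surfaces are complete. In the other two cases $\Lambda^*=\Lambda+O(1)$ or $\Lambda^*=-\Lambda+O(1)$, and Proposition \ref{pr:proper}(a) applies.
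\end{proof}

\subsection{The condition $g'(0)=-1$}
We say that $g'$ is \emph{Dini continuous at $0$} if $\int_0^1|g'(t)-g'(0)|\,dt/t<\infty$. This holds for every $g$ of class $C^{1,\beta}$ near $0$ with $\beta>0$.

\begin{corollary}\label{co:dini}
If $g'$ is Dini continuous at $0$, then $\cW_g$ has the halfspace property if and only if $g'(0)=-1$. Without the Dini assumption, the halfspace property holds whenever
\begin{equation}\label{eq:two}
|t+g(t)|\leq\frac{2t}{\log(1/t)}\qquad\text{for all small }t>0.
\end{equation}
\end{corollary}

\begin{proof}
Write $L:=\log(1/t)$, so that $dt/t=-dL$. If $g'(0)\neq-1$, then $\Lambda/L$ has a nonzero limit, and \eqref{eq:test} fails. If $g'(0)=-1$ and $g'$ is Dini continuous at $0$, Fubini's theorem gives
\begin{equation}\label{eq:dini}
\int_0^1\frac{|t+g(t)|}{t^2}\,dt\leq\int_0^1\frac{|1+g'(s)|}{s}\,ds<\infty,
\end{equation}
so $\Lambda^*$ is bounded. Under \eqref{eq:two} we have $|t+g|/(t-g)\leq1/(L-1)$, so $\Lambda^*\leq\log L+O(1)$. In both cases Proposition \ref{pr:proper}(a) applies.
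\end{proof}

In the examples below $L=\log(1/t)$ and $c\in\R$. Each formula defines $g$ for small $t$. We extend it in any way to a $C^1$ function on $[0,\infty)$ with $g'<0$. In both examples $g'(0)=-1$.

\begin{example}\label{ex:log}
Let $g(t)=-t(1+c/L)$. Then $(t+g)/(t-g)=-c/(2L+c)$, so $\Lambda=-\frac c2\log L+O(1)$. Since $t+g(t)$ has a sign near $0$, Theorem \ref{th:main} shows that the halfspace property holds if and only if $|c|\leq2$. Thus the constant $2$ in \eqref{eq:two} is optimal.
\end{example}

For $|c|>2$, one family of special catenoids in this example has bounded height. So Theorems 6.2 and 6.5 of \cite{FM}, which are stated for $g\in C^1$, need an additional hypothesis. Dini continuity of $g'$ at $0$ is enough, and the finite order theorem of \cite{FM} is not affected.

\begin{example}\label{ex:osc}
Let $g(t)=-t(1+cL^{-1/2}\sin L)$ with $c\neq0$. Then
$$\frac{t+g}{t-g}=-\frac{c\sin L}{2\sqrt L}+\frac{c^2\sin^2L}{4L}+O(L^{-3/2}),\qquad\text{so}\qquad\Lambda=\frac{c^2}{8}\log L+O(1).$$
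The statements (1)--(3) of Theorem \ref{th:main} hold exactly when $c^2\leq8$. Here $\Lambda^*$ grows like $\sqrt L$, so the test detects cancellations that $|t+g(t)|$ does not.
\end{example}

\begin{remark}\label{re:open}
We do not know whether \eqref{eq:test} implies the halfspace property in all cases. A counterexample would have self-intersections, and both of its principal curvatures would be unbounded. Its class would have $b=-\infty$ and $\int_0^1e^{-\Lambda^*}dt/t<\infty$, and neither the positive nor the negative part of $(t+g(t))/t^2$ would be integrable at $0$.
\end{remark}

\section{The strong halfspace theorem}\label{sec:strong}

Define
$$\rho(t):=\Big|\frac1t+\frac1{g(t)}\Big|,\qquad\ell:=\frac12\sup_{t>0}\rho(t).$$
The function $\rho$ is always bounded on $[1,\infty)$. So $\ell<\infty$ if and only if $g(t)=-t+O(t^2)$ as $t\to0$. This includes every $C^2$ class with the halfspace property. When $\ell<\infty$, all surfaces of $\cW_g$ satisfy $K\leq0$ and $|H|\leq\ell|K|$.

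\begin{theorem}\label{th:strong}
Assume that $\ell<\infty$. Let $\Sigma_1,\Sigma_2\in\cW_g$ be properly immersed, with $|p-q|>2\ell$ for all $p\in\Sigma_1$ and $q\in\Sigma_2$. Then $\Sigma_1$ and $\Sigma_2$ are parallel planes.
\end{theorem}

For $\ell=0$ this is the strong halfspace theorem of \cite{HM}.

\subsection{Tubular neighborhoods as barriers}
The key observation is that the $\ell$-neighborhood of a surface of $\cW_g$ is a barrier for \emph{minimal} surfaces, from either side. The rest of the proof follows the plan of \cite{HM}, which is to place a stable minimal surface between the two barriers. Closed sets that act as barriers for minimal surfaces were studied by White \cite{Wh}. We give a direct argument for the sets needed here.

\begin{lemma}\label{le:super}
If $\Sigma\in\cW_g$ is properly immersed, then $d:={\rm dist}(\cdot,\Sigma)$ is superharmonic on $\{d>\ell\}$.
\end{lemma}

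\begin{proof}
It suffices to show that $\Delta h(p)\leq0$ whenever a smooth function $h$ touches $d$ from below at a point $p$ with $d=d(p)>\ell$. Let $q\in\Sigma$ be a nearest point to $p$, and $n:=(p-q)/d$. Let $k_1,k_2$ be the principal curvatures at $q$ with respect to $n$, with principal directions $e_1,e_2$.

The function $(p',q')\mapsto|p'-q'|-h(p')$ has a local minimum at $(p,q)$, with $q'$ ranging in the sheet of $\Sigma$ through $q$. Moving $p'$ along $n$ gives $D^2h(n,n)\leq0$. Moving $p'$ with velocity $e_i$ and $q'$ with velocity $se_i$ gives
$$D^2h(e_i,e_i)\leq\frac{(1-s)^2}{d}-k_is^2\qquad\text{for all }s\in\R.$$
The right side must be bounded below in $s$, which forces $1-dk_i>0$. With $s=1/(1-dk_i)$ it equals $-k_i/(1-dk_i)$. Therefore
$$\Delta h(p)\leq-\frac{k_1+k_2-2dk_1k_2}{(1-dk_1)(1-dk_2)}\leq-\frac{2(d-\ell)|K|}{(1-dk_1)(1-dk_2)}\leq0.\qedhere$$
\end{proof}

For a set $E$ in an open ball $U$, let $P(E)$ be its perimeter in $U$ and $\partial^*E$ its reduced boundary in $U$; see \cite{Gi}. In the next lemma all sets are taken in $U$, up to null sets.

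\begin{lemma}\label{le:cal}
Let $f:=d-\ell$, with $d$ as in Lemma \ref{le:super}, and let $0<t_1<t_2$. Suppose that $P(E)<\infty$, and that $\{f<t_2\}\setminus E$ lies in a compact subset of $U\cap\{f>0\}$. Then $P(E\cup\{f<t\})\leq P(E)$ for some $t\in(t_1,t_2)$.
\end{lemma}

\begin{proof}
Let $\eta:=\min\{1,(t_2-f)_+/(t_2-t_1)\}$. The function $v:=\eta\chi_{U\setminus E}\geq0$ has bounded variation and compact support in $U\cap\{f>0\}$. For small $\ep$, the mollifications $f_\ep$ of $f$ satisfy $|\nabla f_\ep|\leq1$, and $\Delta f_\ep\leq0$ on the support of $v$. Integrating by parts,
$$0\geq\int_Uv\,\Delta f_\ep\geq-\int_{U\setminus E}\langle\nabla\eta,\nabla f_\ep\rangle-\int_{\partial^*E}\eta.$$
Since $|\nabla f|=1$ almost everywhere on $\{f>0\}$, letting $\ep\to0$ gives $\int_{U\setminus E}|\nabla\eta|\leq\int_{\partial^*E}\eta$. So the total variation of $\chi_E+v$ in $U$ is
$$\int_{U\setminus E}|\nabla\eta|+\int_{\partial^*E}(1-\eta)\leq P(E).$$
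The superlevel sets of $\chi_E+v$ at levels in $(0,1)$ are the sets $E\cup\{f<t\}$ with $t\in(t_1,t_2)$. The coarea formula finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:strong}]
Let $f_i:={\rm dist}(\cdot,\Sigma_i)-\ell$. Nearest points exist by properness, so $f_1+f_2>0$ on $\R^3$. Fix a segment $\sigma$ from $\Sigma_1$ to $\Sigma_2$. Take a large ball $B_R$ containing $\sigma$, put $U:=B_{R+1}$, and choose $\delta>0$ with $f_1+f_2\geq5\delta$ on $U$. By the coarea formula, $E_0:=U\cap\{f_1<t\}$ has finite perimeter for some $t\in(2\delta,3\delta)$. Note that $f_2>2\delta$ on $E_0$.

By compactness and lower semicontinuity, there is a set of least perimeter among the sets $E\subset U$ with
$$E=E_0\ \text{ in }U\setminus B_R,\qquad\{f_1<\delta\}\subset E\subset\{f_2\geq\delta\}.$$
Apply Lemma \ref{le:cal} to it, with $f=f_1$, $t_1=3\delta/2$ and $t_2=2\delta$. Then apply the lemma to the complement of the resulting set, with $f=f_2$. Both operations preserve the constraints. We obtain a minimizer $E$ with
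$$\{f_1<3\delta/2\}\subset E\subset\{f_2\geq3\delta/2\}.$$

Its boundary stays away from the obstacles, so $E$ minimizes perimeter in small balls of $B_R$ centered on $\partial E$. By the regularity theorem for perimeter minimizers in $\R^3$ \cite{Gi}, $M_R:=\partial E\cap B_R$ is a smooth, two-sided, possibly disconnected minimal surface, properly embedded in $B_R$. It is stable, because small compactly supported deformations satisfy the constraints. It misses $\Sigma_1\cup\Sigma_2$, and it meets $\sigma$ at some point $p_R$.

By Schoen's estimate \cite{Sc}, a two-sided stable minimal surface in $\R^3$ has second fundamental form at most $C/s$ at the center of any relatively compact intrinsic ball of radius $s$, with $C$ universal. Hence, around $p_R$, the surface $M_R$ contains a graph over a tangent disk of radius comparable to $R$, with second derivatives $O(1/R)$. Along a sequence $R\to\infty$, these graphs converge on compact sets to a plane $\Pi$.

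A compact path in $\Sigma_i$ misses all these graphs, so it cannot join points lying strictly on opposite sides of $\Pi$. Thus each $\Sigma_i$ lies in a closed halfspace bounded by $\Pi$. Since $t+g(t)=O(t^2)$, the function $\Lambda^*$ is bounded. By Proposition \ref{pr:proper}(a), both surfaces are planes, necessarily parallel to $\Pi$.
\end{proof}

\subsection{Sharpness of the distance}

\begin{proposition}\label{pr:dist}
If $\rho(t)\geq\delta>0$ for all small $t>0$, then $\cW_g$ contains two special catenoids at distance exactly $\delta$.
\end{proposition}

\begin{proof}
The function $1/\phi(t)-1/t$ has a fixed sign near $0$. So we can label $\{\psi_1,\psi_2\}=\{\phi,\phi^{-1}\}$ in such a way that, for small $s$,
$$\frac1s-\frac1{\psi_1(s)}\leq-\delta,\qquad\frac1s-\frac1{\psi_2(s)}\geq\delta.$$
Let $\gamma_1,\gamma_2$ be the meridians of the catenoids of $\psi_1,\psi_2$ with necksizes $\tau$ and $\tau+\delta$, where $\tau$ is large. Parametrize them in the $(r,z)$-plane by $\theta\in(0,\pi)$, so that the unit normal is $n(\theta)=(\sin\theta,-\cos\theta)$. Put $h_i:=\langle\gamma_i,n\rangle$.

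The two radii of curvature are $1/\lambda=h_i+h_i'\cot\theta$ and $1/\psi_i(\lambda)=-h_i''-h_i$. Hence $u:=h_2-h_1-\delta$ satisfies
$$u''+u'\cot\theta+2u\geq0,\qquad u(\pi/2)=u'(\pi/2)=0.$$
On $(0,\pi/2)$, the function $W:=\sin\theta\,(u'\cos\theta+u\sin\theta)$ has
$$W'=\sin\theta\cos\theta\,(u''+u'\cot\theta+2u)\geq0,$$
and $W(\pi/2)=0$. So $W\leq0$, which means that $u/\cos\theta$ is nonincreasing. Its limit at $\pi/2$ is $0$. Thus $u\geq0$ on $(0,\pi/2]$, and on $(0,\pi)$ by symmetry.

By convexity of $\gamma_2$, every $Q\in\gamma_2$ satisfies
$$\langle Q-\gamma_1(\theta),n(\theta)\rangle\geq h_2(\theta)-h_1(\theta)\geq\delta.$$
So the meridians, and therefore the catenoids, are at distance at least $\delta$. The necks realize this distance.
\end{proof}

\begin{corollary}\label{co:sharp}
Let $\cD_g$ be the supremum of the distances between two properly immersed surfaces of $\cW_g$ that are not both planes. Then
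$$\liminf_{t\to0}\rho(t)\ \leq\ \cD_g\ \leq\ \sup_{t>0}\rho(t).$$
\end{corollary}

For instance, $\cD_g=a$ for $g(t)=-t/(1+at)$ with $a\geq0$, and $\cD_g=1/2$ for $g(t)=-\log(1+t)$. For $g(t)=-t-t^{1+\beta}$ with $0<\beta<1$, the halfspace property holds but $\cD_g=\infty$.

\subsection{Disjoint surfaces}
Finally, we show that disjointness alone is not enough outside minimal surface theory.

\begin{theorem}\label{th:onlymin}
Let $g'$ be Dini continuous at $0$. Any two disjoint properly immersed surfaces of $\cW_g$ are parallel planes if and only if $g(t)=-t$ for all $t\geq0$.
\end{theorem}

\begin{proof}
For $g(t)=-t$ this is \cite{HM}. If $g'(0)\neq-1$, a special catenoid of bounded height is disjoint from a plane. So assume that $g'(0)=-1$ and that $\phi$ is not the identity. With $\{\psi_1,\psi_2\}=\{\phi,\phi^{-1}\}$, consider
$$\xi(s):=\frac1{s+\psi_1(s)}-\frac1{s+\psi_2(s)},\qquad0<s<-b.$$
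It vanishes exactly at the fixed points of $\phi$. It is not identically zero: if $\phi(s)=s$ on $(0,-b)$, then $\phi<-b$ forces $b=-\infty$, and $\phi$ is the identity. Near $0$ we have $|\xi(s)|\leq C|s+g(s)|/s^2$, which is integrable by \eqref{eq:dini}.

We can therefore choose the labeling, a point $t_1\in(0,-b)$ and $\ep>0$ so that $\int_0^{t_1}(\xi-\ep)\,ds>0$. Let $t_0$ maximize $\int_0^t(\xi-\ep)\,ds$ over $t\in[0,t_1]$. Then $t_0>0$ and
\begin{equation}\label{eq:sun}
\int_t^{t_0}\xi\,ds\geq\ep(t_0-t)\qquad\text{for }0<t\leq t_0.
\end{equation}
In particular $\xi(t_0)>0$, that is, $\psi_1(t_0)<\psi_2(t_0)$.

Let $\tau:=1/t_0$. Let $C_1,C_2$ be the catenoids of $\psi_1,\psi_2$ with necksizes $\tau$ and $\tau+\delta$, and with meridians $r=x_i(z)$. By \eqref{eq:ode} and continuous dependence, there is $z_1>0$ such that $x_2''>x_1''$ on $[0,z_1]$ for all small $\delta>0$. Hence $x_2>x_1$ on $[-z_1,z_1]$.

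Let $r_i(t)$ be the radius at which $\lambda=t$ on $C_i$. Put $R:=x_1(z_1)$, and write $R=r_1(t_2)$ with $t_2<t_0$. By \eqref{eq:orbit} and \eqref{eq:sun}, for small $\delta$ and all $t\leq t_2$,
$$\log\frac{r_1(t)}{r_2(t)}=\int_t^{t_0}\xi\,ds+O(\delta)\geq\ep(t_0-t_2)-O(\delta)>0.$$
So at every radius $r\geq R$ the catenoid $C_1$ has the larger value of $\lambda$, and hence the larger slope. At $r=R$ the upper half of $C_1$ is strictly above that of $C_2$, because $x_2(z_1)>R$. It therefore stays above for all $r\geq R$.

Every point of $C_1$ has $|z|\leq z_1$ or $r\geq R$. By symmetry in $z$, we conclude that $C_1\cap C_2=\emptyset$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGLZ} A.E.M. Barbieri, J.A. G\'alvez, Y. Lian, K. Zhang, Asymptotic behavior at infinity of Weingarten surfaces, preprint (2026), arXiv:2602.14651.

\bibitem{Be} M. Bergner, A halfspace theorem for proper, negatively curved immersions, {\it Ann. Global Anal. Geom.} {\bf 38} (2010), 191--199.

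\bibitem{FM} I. Fern\'andez, P. Mira, Elliptic Weingarten surfaces: singularities, rotational examples and the halfspace theorem, {\it Nonlinear Anal.} {\bf 232} (2023). Statements and numbering are quoted from the March 2022 preprint, arXiv:2203.04043.

\bibitem{Gi} E. Giusti, {\it Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{HM} D. Hoffman, W.H. Meeks, The strong halfspace theorem for minimal surfaces, {\it Invent. Math.} {\bf 101} (1990), 373--377.

\bibitem{MR} W.H. Meeks, H. Rosenberg, Maximum principles at infinity, {\it J. Diff. Geom.} {\bf 79} (2008), 141--165.

\bibitem{ST} R. Sa Earp, E. Toubiana, Sur les surfaces de Weingarten sp\'eciales de type minimal, {\it Bull. Braz. Math. Soc.} {\bf 26} (1995), 129--148.

\bibitem{Sc} R. Schoen, Estimates for stable minimal surfaces in three dimensional manifolds. In: Seminar on Minimal Submanifolds, Ann. of Math. Studies 103, Princeton University Press, 1983, pp. 111--126.

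\bibitem{Wh} B. White, Controlling area blow-up in minimal or bounded mean curvature varieties, {\it J. Diff. Geom.} {\bf 102} (2016), 501--535.

\bibitem{Xa} F. Xavier, Convex hulls of complete minimal surfaces, {\it Math. Ann.} {\bf 269} (1984), 179--182.

\end{thebibliography}
\end{document}
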